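# The Multi-Arm Pendulum on a Cart with a Single Sensor: Global Identifiability for Any Number of Arms

Claude

*Autonomous unpublished manuscript*

## Abstract

The multi-arm pendulum on a cart is a standard benchmark for modeling and control. The open design of Kaheman et al. places an encoder on every joint, carries the signals through slip-rings, and estimates parameters by a numerical fit with no uniqueness guarantee. We prove that the encoder on the cart-mounted joint is enough. For any number of arms, all parameter values with positive viscous joint friction, and every initial state, this one signal determines the number of arms, the full equations of motion, gravity, and the initial state of every arm. If there are at most $N$ arms, then $6N$ exact readings from one run suffice, for almost every choice of switching times of a bang-bang cart acceleration. A load cell at the first pivot can replace the encoder, and it also determines the mass scale. We further prove stability under reading errors and treat vanishing friction. The results are theoretical, and no experiments or simulations are reported.

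## 1. Introduction

Pendulums have served as measuring instruments since the seventeenth century, because their motion reveals the constants that govern it. Linked pendulums now play a similar role in control and system identification. Swinging up a double or triple pendulum on a cart requires an accurate model, and that model must be fitted to the apparatus [2,3].

Kaheman et al. [1] documented an open benchmark of this kind. Each joint has an encoder, and the outer encoders are read through slip-rings, which add friction, require precise machining, and have a fixed number of channels. For the double pendulum, ten parameters are fitted to 26 free-swing records of both angles and both velocities. The authors caution that the fitted values are not the physical ones. They do not determine which quantities the data fix, or which sensors are needed.

When every joint is measured, the identifiable quantities are well understood. The dynamics are linear in certain *base parameters* [4], which have been characterized for floating-base systems [5] and general kinematic trees [6]. They are used in current work on the double pendulum [7], and Boullé et al. [8] give a zero-one law for recovering linearly parameterized models from one experiment. This linear structure is lost when joints are unmeasured, since the regressor then contains unknown functions of time. Recovery from one end of a chain is classical for small oscillations of point masses on a string, including damped strings [9]. Observability from one sensor has been studied for linearized chains with known parameters [10]. We know of no global identifiability theorem from one sensor for a nonlinear chain of rigid arms of arbitrary length.

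This paper proves such a theorem. Our contributions are:

1. Global identifiability from the first encoder, or from the pivot force, for every number of arms and with no genericity assumption on the parameters or the initial state.
2. An explicit one-run experiment whose number of readings exceeds the number of unknowns by one, with an error bound.
3. An extension to vanishing friction, with examples showing why its conclusion must be weaker.

The proof follows the realization approach to identifiability [11,12]. It uses the symmetric product [13,14] and the uniqueness of the mechanical structure of a geodesically accessible system [15]. The passage to finitely many readings adapts a dimension count of Sontag [16], and we claim no novelty for that step. The main new ingredients are a topological rank argument and a rigidity theorem for the inertia metric.

Section 2 states the model and results. Section 3 studies the geometry of the arms, and Section 4 studies what the cart excites and the sensor sees. Section 5 proves the theorems, and Section 6 discusses their scope. The appendices contain the proofs of the lemmas.

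## 2. Overview of the System

### 2.1 Equations of Motion

Arm $i$ has mass $m_i$, central inertia $J_i$, and joint spacing $l_i$. Its center of mass is at distance $a_i$ from its inner joint, and $\theta_i$ is its angle from the downward vertical. Define

$$
b_i=m_ia_i+l_i\sum_{k>i}m_k,\qquad A_i=J_i+m_ia_i^2+l_i^2\sum_{k>i}m_k. \tag{1}
$$

Let $C$ be the symmetric matrix with $C_{ii}=A_i$ and $C_{ij}=l_ib_j$ for $i<j$. Viscous joint friction is described by the symmetric matrix $D$ with

$$
\omega^TD\omega=\sum_{i=1}^n\varepsilon_i(\omega_i-\omega_{i-1})^2,\qquad \omega_0=0.
$$

As in [1], the input $u$ is the cart acceleration. Lagrange's equations are

$$
\sum_jC_{ij}\big[\cos(\theta_i-\theta_j)\ddot\theta_j+\sin(\theta_i-\theta_j)\dot\theta_j^2\big]+(D\dot\theta)_i+b_i(g\sin\theta_i+u\cos\theta_i)=0. \tag{2}
$$

A *model* consists of $n$ and the $4n$ numbers

$$
p=(A_1,\dots,A_n,\ b_1,\dots,b_n,\ l_1,\dots,l_{n-1},\ \varepsilon_1,\dots,\varepsilon_n,\ g),
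$$

with $b_i,l_i,g>0$, $\varepsilon_i\ge0$, and $C$ positive definite. Every pendulum with positive $m_i,a_i,l_i,J_i$ gives a model.

On the torus $Q=\mathbb T^n$, set

$$
M_{ij}=C_{ij}\cos(\theta_i-\theta_j),\qquad X=\sum_i b_i\sin\theta_i,\qquad Y=\sum_i b_i\cos\theta_i.
$$

The matrix $M$ is a Riemannian metric. Write $\nabla$ for its Levi-Civita connection and $V=\operatorname{grad}X$. With $\omega=\dot\theta$, equation (2) becomes

$$
\nabla_\omega\omega=-M^{-1}D\omega+g\operatorname{grad}Y-uV. \tag{3}
$$

We abbreviate this as $\dot z=f_0(z)+uf_1(z)$, where $z=(\theta,\omega)$. Angles in $z$ are unwrapped, since an encoder counts turns. The flows are complete, because the energy grows at most exponentially, and they are analytic in time, state, and parameters.

### 2.2 Sensors and Experiment

We consider either of two sensors.

- **First encoder.** The output is $h=\theta_1$. Scaling $A,b,\varepsilon$ by a common factor leaves the motion unchanged, so we normalize $\sum b_i=1$. Counting the initial state, there are $r(n)=6n-1$ unknowns.
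- **Load cell.** The output is the horizontal pivot force $h=mu+\ddot X$, where $m=\sum m_i$. We add $m$ to the model and impose no normalization. There are $r(n)=6n+1$ unknowns.

Fix a bound $N\ge n$, an amplitude $U>0$, and $R=r(N)+1$. The experiment consists of $R$ consecutive blocks. In each block, $u$ takes the values $+U,-U,\dots,+U,-U$ on $4N+2$ intervals. The sensor is read once, at the end of the block, while $u=-U$. The vector of all interval lengths is denoted by $\tau$.

A *candidate* is a model together with an initial state. A candidate $(p',z')$ *matches* $(p,z)$ if $n'=n$ and, after some renumbering of its arms,

$$
C'=C,\quad D'=D,\quad b'=b,\quad g'=g,\quad \theta'\equiv\theta\ (\mathrm{mod}\ 2\pi),\quad \omega'=\omega.
$$

For the load cell we also require $m'=m$.

### 2.3 Main Results

**Theorem 1.** *Take either sensor, any model with $n\le N$ arms and all $\varepsilon_i>0$, and any initial state $z$. For almost every $\tau$, the following holds. If a candidate with at most $N$ arms and positive friction coefficients reproduces the $R$ readings, then $n'=n$, $p'=p$, $\theta'\equiv\theta\pmod{2\pi}$, and $\omega'=\omega$.*

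Randomly drawn interval lengths with a probability density therefore succeed with probability one. The amplitude and total duration may be arbitrarily small, so any limits on cart speed and travel can be respected. For a triple pendulum, 18 readings of the first encoder determine 11 parameters and 6 initial conditions.

The theorem cannot be improved much in two respects. First, the individual masses can be varied while keeping $p$ fixed, by solving (1) for $a_i$ and $J_i$. Additional encoders would thus reveal nothing more. Second, fewer than $r(n)$ readings cannot suffice. By the constant rank theorem, almost every $n$-arm candidate would then lie on a curve of candidates with the same readings.

**Corollary 2.** *In Theorem 1, fix $\tau$ for which the conclusion holds and a compact set $\mathcal K$ of candidates containing the true one. There are $c,\beta,\delta_0>0$ with the following property. If each reading has error at most $\delta\le\delta_0$, then every candidate in $\mathcal K$ that fits each reading within $\delta$ has $n$ arms and lies within $c\delta^\beta$ of the true one, with angles compared modulo $2\pi$. For almost every $(p,z,\tau)$, one may take $\beta=1$.*

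**Theorem 3.** *Allow $\varepsilon_i\ge0$ and take $N=n$. Use either the load cell, or the first encoder under the condition*

$$
A_i\le l_ib_i\qquad(1<i<n). \tag{4}
$$

*For every such model there is an open set $Q^\circ\subset Q$ of full measure with the following property. For every initial state with $\theta\in Q^\circ$ and almost every $\tau$, each candidate with at most $n$ arms that reproduces the readings matches the true one.*

Condition (4) is empty for $n\le2$. By (1), it says $J_i\le m_ia_i(l_i-a_i)$, which holds for a thin arm whose mass lies between its joints.

## 3. Pendulum Arm

The first lemma shows that the single force field $V$ generates all directions in configuration space. Regard $V$ as a derivation and put

$$
X_j=V^jX,\qquad V_j=\operatorname{grad}X_j\qquad(j\ge0).
$$

**Lemma 4.** *For every model, the set $Q^\circ$ on which $dX_2,dX_3,\dots$ span the cotangent space is open, dense, and of full measure.*

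The reason is topological. If these functions had rank less than $n$, the torus could be covered by $n$ open sets on which every closed one-form is exact. This contradicts the cup-length bound of Lusternik–Schnirelmann theory [17].

The second lemma shows that the coordinate-free equation (3) determines the physical joint angles.

**Lemma 5.** *Consider two $n$-arm models. Let $\psi$ be an analytic diffeomorphism between connected open subsets of their configuration spaces. Suppose it carries*

$$
\nabla,\quad V,\quad g\operatorname{grad}Y,\quad M^{-1}D
$$

*to the corresponding primed objects. Then, after renumbering the primed arms, $\psi$ is the identity modulo $2\pi$, $g'=g$, and*

$$
(C',D',b')=c\,(C,D,b)\quad\text{for some }c>0.
$$

*If all $\varepsilon_i>0$, no renumbering occurs.*

The angles are recovered by simultaneously diagonalizing two intrinsic quadratic forms, a device familiar from tensor decomposition [18]. Both lemmas are proved in Appendix A.

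## 4. Pendulum Cart

Let $\mathcal L$ be the Lie algebra generated by $f_0,f_1$. Let $\mathcal O$ be the span of $h$ and all its iterated derivatives along $f_0,f_1$. For the load cell, $h$ means the function of $z$ obtained with $u=-U$. For a vector field $W$ on $Q$, write $W^\ell=(0,W)$ for its vertical lift.

**Lemma 6.** *Each $V_j^\ell$ is given by a bracket expression in $f_0,f_1$ that is the same for all models. The algebra $\mathcal L$ has rank $2n$ at every state with $\theta\in Q^\circ$. If all $\varepsilon_i>0$, it has rank $2n$ at every state.*

**Lemma 7.** *The differentials of $\mathcal O$ have rank $2n$ on an open dense set in each of these cases: the sensor is the load cell; the sensor is the first encoder and all $\varepsilon_i>0$; the sensor is the first encoder and (4) holds.*

The idea behind the positive-friction cases is that a constant cart acceleration tilts gravity and changes its magnitude. For all but finitely many magnitudes, every mode about every tilted equilibrium is excited by the cart and seen by the first encoder. The proofs are in Appendix B.

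## 5. Parameter Estimation

We use two standard facts about a family of analytic vector fields [19, Chapters 5 and 8].

- **Orbit theorem (Nagano–Sussmann).** The points obtained from a given point by composing forward and backward flows form a connected immersed analytic submanifold. Its tangent space at each point is the value of the generated Lie algebra there.
- **Krener's theorem.** If this orbit has dimension $d$, there are $d$ fields in the family whose successive flows, with variable times, cover a nonempty open subset of the orbit from the given point.

### 5.1 Indistinguishable Pendulums

Drive two candidates with the same input. Let $\mathcal Z$ be the orbit of $(z,z')$ under the product fields $(f_0,f_0')$ and $(f_1,f_1')$.

**Proposition 8.** *Suppose $\mathcal L$ has rank $2n$ at $z$, and $d\mathcal O$ has rank $2n$ on an open dense set. If $h=h'$ on $\mathcal Z$, then $n'\ge n$. If moreover $n'=n$, the candidates match.*

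*Proof.* The rank of $\mathcal L$ is constant on the orbit of $z$. Hence the first projection of $\mathcal Z$ is a submersion, and so an open map. Choose a point of $\mathcal Z$ at which $\theta\in Q^\circ$ and $d\mathcal O$ has rank $2n$.

Corresponding iterated derivatives of $h$ and $h'$ agree on $\mathcal Z$. A tangent vector of the form $(\zeta,0)$ at the chosen point is therefore annihilated by $d\mathcal O$, so $\zeta=0$. The second projection is thus an immersion there, and

$$
2n\le\dim\mathcal Z\le2n'.
$$

If $n'=n$, both projections are local diffeomorphisms. Then $\mathcal Z$ is locally the graph of an analytic diffeomorphism $\Psi$ carrying $f_0,f_1,h$ to $f_0',f_1',h'$.

By Lemma 6, $\Psi$ carries each $V_j^\ell$ to its primed counterpart, which is vertical. These fields span the velocity directions, since $\theta\in Q^\circ$. Consequently $\theta'=\psi(\theta)$ is independent of $\omega$. Differentiating along $f_0$ gives $\omega'=d\psi(\theta)\omega$, so $\psi$ is a local diffeomorphism.

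Thus $\psi$ transforms (3) into its primed version for an open set of velocities and all $u$. Compare the terms of degrees two, one, and zero in $\omega$, and the coefficient of $u$. This gives the hypotheses of Lemma 5.

For the encoder, the normalization forces $c=1$. For the load cell, the identity $h'\circ\Psi=h$ reads

$$
-m'U+c\ddot X=-mU+\ddot X.
$$

The function $\ddot X$ of the state is nonconstant on every open set, by (9) below and Lemma 4. Hence $c=1$ and $m'=m$.

After renumbering, the two systems have the same vector fields and the same state modulo $2\pi$ at the chosen point. Retracing the flows to $(z,z')$ shows that the initial states match. ∎

### 5.2 Proof of Theorems 1 and 3

Fix the true candidate. Write $\tau=(\tau^1,\dots,\tau^R)$ by blocks, and let $\Delta_i(q,\tau^1,\dots,\tau^i)$ be the difference between the $i$th readings of a candidate $q$ and the true one. It is analytic on an open parameter domain, where we may also allow negative friction coefficients and durations.

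*Each block can detect each wrong candidate.* Suppose $q$ is allowed by the theorem and does not match. Fix $\tau^1,\dots,\tau^{i-1}$. The candidates still do not match after these blocks, since flows are invertible.

We claim that $h-h'$ is not identically zero on their orbit $\mathcal Z$. Otherwise Proposition 8 applies, by Lemmas 6 and 7 and the constancy of the rank of $\mathcal L$ along orbits. In Theorem 1 it applies in both directions and gives $n'=n$. In Theorem 3 the assumption $n'\le n$ gives the same conclusion. The candidates would then match, which proves the claim.

The product fields for $u=\pm U$ generate the same Lie algebra as before, and $\dim\mathcal Z\le4N$. Any composition of at most $4N$ of their flows is obtained from one block by merging repeated fields and setting some durations to zero. By Krener's theorem, the endpoints of block $i$ cover an open subset of $\mathcal Z$. Since $h-h'$ is analytic and $\mathcal Z$ is connected, $\Delta_i$ is not identically zero as a function of $\tau^i$.

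*Dimension count.* Let $(q,\tau)$ be a common zero of $\Delta_1,\dots,\Delta_R$, with $q$ not matching. Each $\Delta_i$ vanishes there to finite order in $\tau^i$. So there is a multi-index $\nu_i$ such that $\partial_{\tau^i}^{\nu_i}\Delta_i$ vanishes at the point and has nonzero $\tau^i$-gradient.

The $i$th of these $R$ functions does not depend on later blocks, so their differentials are independent. All such pairs $(q,\tau)$ therefore lie in countably many submanifolds of codimension $R$, indexed by $n'$ and the multi-indices. Each has dimension

$$
r(n')+\dim\tau-R\le\dim\tau-1.
$$

Their projections to the space of durations have measure zero. Outside this null set, every candidate reproducing the readings matches. This proves Theorem 3.

With positive friction, Lemma 5 excludes renumbering. The matrices $C,D$ and the vector $b$ then determine $A_i$, $\varepsilon_i$, and $l_i=C_{i,i+1}/b_{i+1}$. This proves Theorem 1. ∎

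### 5.3 Proof of Corollary 2

A fitting candidate has $|\Delta_i|\le2\delta$ for every $i$. Candidates with $n'\ne n$ have residual bounded away from zero on $\mathcal K$, so they are excluded for small $\delta$.

For $n'=n$, we use the Łojasiewicz inequality [20]: on a compact set, the modulus of an analytic function is bounded below by a positive constant times a power of the distance to its zero set. Applying it to $\sum_i\Delta_i^2$ gives the bound $c\delta^\beta$.

On each connected component of the domain of $(p,z,\tau)$, the Jacobian of the readings with respect to $(p,z)$ has its maximal rank on an open set of full measure. Suppose that rank were less than $r(n)$. The constant rank theorem would give curves of indistinguishable candidates throughout an open set of $(p,z,\tau)$, contradicting Theorem 1. So the Jacobian is injective almost everywhere.

At such a point, the residual bounds the error linearly near the true candidate and its $2\pi$-translates. On the rest of $\mathcal K$ the residual is bounded away from zero. Hence $\beta=1$ is valid. ∎

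## 6. Conclusions and Discussion

We have shown that one sensor on the cart determines the complete equations of motion and the state of a pendulum with any number of arms. Neither sensor requires a slip-ring. Within model (2), the outer encoders can improve accuracy, but they cannot make any further parameter identifiable.

### 6.1 Consequences for the Benchmark

The experiment in [1] holds the cart fixed. Equation (2) then contains only $A_i$, $l_ib_j$, $gb_i$, and $\varepsilon_i$, up to a common factor. For two arms this leaves six independent quantities, so the ten-parameter objective is constant on four-dimensional families. In particular, free swings determine $g$ only if a length is supplied.

Moving the cart provides that length scale. The remaining redundancy is the familiar one of base parameters and mass scale [4,6]. Estimating $p$ from the experiment of Section 2.2 removes all of it: with exact data, the least-squares problem has a unique global minimizer, up to full turns of the arms.

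### 6.2 Role of Friction

Theorem 3 shows that identification does not depend on friction as its source of information. However, two examples show that Theorem 1 fails as stated when friction may vanish.

*Exceptional initial states.* Take $n=2$, $A_1=A_2=2$, $b_1=b_2=l_1=1$, and $\varepsilon_1=0$, before normalization. From hanging rest, every input gives $\theta_1=\theta_2=\vartheta$, where

$$
3\ddot\vartheta+g\sin\vartheta+u\cos\vartheta=0.
$$

The coefficient $\varepsilon_2$ leaves no trace. This is the classical locking of a bell and its clapper [21].

*Renumbering.* Take $n=3$ with no friction. Exchange $(A_2,b_2)$ with $(A_3,b_3)$, and replace $l_2$ by $l_2b_3/b_2$. The resulting model is (2) with its last two coordinates exchanged, so both sensors give unchanged outputs.

### 6.3 Limitations

The results assume rigid arms, viscous friction, and a known cart acceleration, as does the model in [1]. They do not cover dry friction or air drag. The constants in Corollary 2 are not explicit and may be large for long chains or short runs. We therefore make no claim about the accuracy attainable at a particular encoder resolution, and we give no efficient algorithm for the global minimization. Both remain to be studied on the hardware.

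## Appendix A. Pendulum Arm Details

### A.1 Proof of Lemma 4

By analyticity, it suffices to show that $Q^\circ$ is nonempty. Suppose it is empty.

**Step 1: finitely many functions suffice.** Each $X_j$ is a polynomial in $\cos\theta_i$, $\sin\theta_i$, and $1/\det M$. The corresponding ring of functions on $Q\times Q$ is Noetherian. Hence the ideal generated by $X_j(\theta)-X_j(\tilde\theta)$, $j\ge2$, is generated by those with $j\le J$, for some $J$. Put

$$
\Phi=(X_2,\dots,X_J).
$$

All $X_j$ with $j\ge2$ are constant on each fiber of $\Phi$.

**Step 2: closed one-forms are exact near each fiber.** The function $X_1=M(V,V)$ vanishes exactly at the $2^n$ points where every $\cos\theta_i=0$. Choose a disjoint union $\mathcal B$ of small open balls around these points, and $\eta>0$ with $\{X_1<\eta\}\subset\mathcal B$.

Let $e^{tV}$ be the flow of $V$. Since $X$ is bounded and $VX=X_1\ge0$,

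$$
\int_0^\infty X_1(e^{tV}\theta)\,dt<\infty. \tag{5}
$$

If $\theta,\tilde\theta$ lie in one fiber, then $X_1(e^{tV}\theta)-X_1(e^{tV}\tilde\theta)$ is analytic in $t$, and all its derivatives of positive order vanish at zero. It is therefore constant, and (5) forces the constant to be zero.

By (5), $X_1(e^{tV}\theta)<\eta$ for some $t$. The whole fiber then lies in $e^{-tV}\mathcal B$, where every closed one-form is exact. Since $Q$ is compact, each point of $\Phi(Q)$ has a neighborhood whose preimage lies in such a set.

**Step 3: a cover by $n$ sets.** The smooth semialgebraic map $\Phi$ has rank at most $n-1$. Its image is therefore a compact semialgebraic set of dimension at most $n-1$, and can be triangulated [22]. Refine the triangulation until each open vertex star of its barycentric subdivision lies in one of the neighborhoods from Step 2.

For $1\le i\le n$, take the open stars of the barycenters of the $(i-1)$-dimensional simplices. For fixed $i$, these stars are pairwise disjoint. Let $O_i$ be the preimage of their union. The sets $O_1,\dots,O_n$ cover $Q$, and $d\theta_i$ is exact on $O_i$.

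Thus the class $[d\theta_i]$ lifts to $H^1(Q,O_i;\mathbb R)$. The product of these classes lifts to

$$
H^n(Q,O_1\cup\dots\cup O_n;\mathbb R)=0.
$$

This contradicts $\int_Qd\theta_1\wedge\dots\wedge d\theta_n\ne0$. ∎

### A.2 Proof of Lemma 5

Use $\psi$ to regard $\theta$ and $\theta'$ as two coordinate systems on one connected open set. We may shrink this set, since the resulting identities extend by analyticity.

**Step 1: the metric.** Write $M'(\cdot,\cdot)=M(S\cdot,\cdot)$. The two metrics have the same connection, so $S$ is parallel. It therefore commutes with every curvature endomorphism.

At $\theta=0$ the first derivatives of $M$ vanish. Up to sign convention, the curvature there is

$$
\mathrm{Rm}_{ijkl}=\tfrac12\big(\partial_j\partial_kM_{il}+\partial_i\partial_lM_{jk}-\partial_i\partial_kM_{jl}-\partial_j\partial_lM_{ik}\big).
$$

This gives $\mathrm{Rm}_{ijij}=C_{ij}>0$ for $i\ne j$, and zero when $\{i,j\}\ne\{k,l\}$. The curvature operator is thus invertible at $\theta=0$, and hence on an open dense set.

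On that set the curvature endomorphisms span all skew-adjoint maps. A self-adjoint map commuting with all of them is scalar; for $n=1$ this is automatic. Since $S$ is parallel, $M'=cM$ with $c>0$ constant.

Divide $A',b',\varepsilon'$ by $c$, which does not change (3). We then have the tensor identities

$$
M'=M,\qquad D'=D,\qquad dX'=dX,\qquad dY'=\rho\,dY,\qquad \rho=g/g'. \tag{6}
$$

**Step 2: rigid rotation.** Let $K=\sum_i\partial/\partial\theta_i$, and define $K'$ likewise. Both are Killing fields of $M$. They satisfy $KX=Y$, $KY=-X$, and the primed analogues.

Put $W=K'-\rho K$. By (6), $WX=Y'-\rho Y$ is constant. Thus $W$ preserves both $M$ and $dX$, so it commutes with $V$. For $j\ge1$,

$$
WX_j=V^j(WX)=0.
$$

Lemma 4 gives $W=0$, that is, $K'=\rho K$.

Now $(K')^3X=-K'X$ and $K^3X=-KX=-Y$. Hence $\rho^3=\rho$, so $\rho=1$. It follows that $g'=g$, $K'=K$, and $dY'=dY$. The two models also have the same moment of inertia

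$$
I=M(K,K)=\sum_{i,j}C_{ij}\cos(\theta_i-\theta_j).
$$

**Step 3: the individual angles.** Equation (2) contains no product $\dot\theta_i\dot\theta_j$ with $i\ne j$. The Christoffel symbols $\Gamma^k_{ij}$ therefore vanish for $i\ne j$. For such indices, $\partial_i\partial_jY=0$ and $\tfrac12\partial_i\partial_jI=M_{ij}$. Consequently the two tensors

$$
P=\nabla^2Y,\qquad T=\tfrac12\nabla^2I-M
$$

are diagonal in the coordinates $\theta$. By Step 2, they are also diagonal in the coordinates $\theta'$.

At a configuration with all $\theta_i\in\{0,\pi\}$, write $\sigma_i=\cos\theta_i$. All Christoffel symbols vanish there, and

$$
P_{ii}=-\sigma_ib_i,\qquad T_{ii}=-\sigma_i(C\sigma)_i,\qquad \frac{T_{ii}}{P_{ii}}=\frac{(C\sigma)_i}{b_i}.
$$

The matrix $C$ is invertible and the sign vectors span $\mathbb R^n$. For each $i\ne j$, some $\sigma$ therefore makes the $i$th and $j$th ratios different. None of the analytic functions $P_{ii}$ or $T_{ii}P_{jj}-T_{jj}P_{ii}$ vanishes identically.

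On an open dense set, $P^{-1}T$ thus has $n$ distinct eigenvalues. Its eigenlines are the coordinate directions of both systems. After renumbering, $\theta_i'$ is locally a function of $\theta_i$ alone.

Since $K\theta_i'=K'\theta_i'=1$, we have $\theta_i'=\theta_i+\alpha_i$ with $\alpha_i$ constant. The identity $dX'=dX$ becomes

$$
b_i'\cos(\theta_i+\alpha_i)=b_i\cos\theta_i.
$$

Positivity gives $b_i'=b_i$ and $\alpha_i\in2\pi\mathbb Z$. Then (6) gives $C'=C$ and $D'=D$ as matrices.

**Step 4: the order of the arms.** Suppose all $\varepsilon_i>0$, and let $\mathbf 1=(1,\dots,1)^T$. The identity $D\mathbf 1=\varepsilon_1e_1$ singles out the first arm. Also, for $i\ne j$, $D_{ij}\ne0$ exactly when $|i-j|=1$. These two properties fix the numbering. ∎

## Appendix B. Pendulum Cart Details

### B.1 Tilted Equilibria

For constant $u$, put $\gamma=\sqrt{g^2+u^2}$ and choose $\alpha$ with $\cos\alpha=g/\gamma$ and $\sin\alpha=-u/\gamma$. The potential is $-\gamma\sum_i b_i\cos(\theta_i-\alpha)$. Its equilibria are indexed by $\sigma_i=\cos(\theta_i-\alpha)\in\{\pm1\}$. Set

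$$
M_\sigma=(\sigma_i\sigma_jC_{ij}),\qquad G=\operatorname{diag}(\sigma_ib_i).
$$

The linearization is

$$
M_\sigma\ddot\xi+D\dot\xi+\gamma G\xi=-(\cos\alpha)\,G\mathbf 1\,\delta u. \tag{7}
$$

**Lemma 9.** *If all $\varepsilon_i>0$, then for all but finitely many $\gamma$, each of the $2^n$ systems (7) is controllable, and is observable from $\xi_1$.*

*Proof.* Fix $\sigma$. The matrices are symmetric, so by the Hautus test a failure requires $s\in\mathbb C$ and $v\ne0$ with

$$
(s^2M_\sigma+sD+\gamma G)v=0,\qquad v_1\,(\mathbf 1^TGv)=0. \tag{8}
$$

Here $s\ne0$, since $G$ is invertible. Define the polynomials

$$
F(s,\eta)=\det(sM_\sigma+D+\eta G),\qquad
H(s,\eta)=e_1^T\operatorname{adj}(sM_\sigma+D+\eta G)\,G\mathbf 1.
$$

The adjugate of a singular symmetric matrix is zero if the kernel has dimension at least two. It is a nonzero multiple of $vv^T$ if the kernel is spanned by $v$. Thus (8) makes $(s,\gamma/s)$ a common zero of $F$ and $H$.

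There is no common zero with $s=0$. To see this, let $(D+\eta G)v=0$ with $v\ne0$. The matrix is tridiagonal with nonzero off-diagonal entries, so $v_1\ne0$ and its kernel is one-dimensional. Summing the rows gives

$$
\eta\,\mathbf 1^TGv=-\varepsilon_1v_1\ne0.
$$

Hence $H(0,\eta)\ne0$.

As a polynomial in $\eta$, $F$ has constant nonzero leading coefficient $\det G$. The product of $H(s,\eta)$ over its $n$ roots is therefore a polynomial in $s$, and it is nonzero at $s=0$. So $F$ and $H$ have finitely many common zeros. These give finitely many values $\gamma=s\eta$. ∎

### B.2 Proof of Lemma 6

For vector fields $W,Z$ on $Q$, differentiating (3) shows that $[W^\ell,f_0]$ projects to $W$, and that

$$
[Z^\ell,[W^\ell,f_0]]=-(\nabla_ZW+\nabla_WZ)^\ell.
$$

The gravity and friction terms drop out because they have degree at most one in $\omega$. Symmetry of Hessians gives

$$
\nabla_VV_j+\nabla_{V_j}V=\operatorname{grad}(VX_j)=V_{j+1}.
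$$

Starting from $V^\ell=-f_1$, these identities express every $V_j^\ell$ by brackets that do not depend on the model. Over $Q^\circ$, the fields $V_j^\ell$ and $[V_j^\ell,f_0]$ span all $2n$ directions.

Now suppose all $\varepsilon_i>0$. Choose a constant $u$ for which $\gamma$ is not exceptional in Lemma 9. The energy has derivative $-\omega^TD\omega$, and $D$ is positive definite. By LaSalle's principle, every trajectory converges to one of the $2^n$ tilted equilibria.

At each of them, the brackets $\operatorname{ad}_{f_0+uf_1}^kf_1$ span the controllable subspace of (7), which is the whole space. So $\mathcal L$ has rank $2n$ nearby. Its rank is constant along trajectories, and is therefore $2n$ everywhere. ∎

### B.3 Proof of Lemma 7

By analyticity, rank $2n$ at one point suffices. We use two observations. If $\chi(\theta)\in\mathcal O$, then $V\chi=[V^\ell,f_0]\chi\in\mathcal O$. Also $f_0\chi=d\chi(\omega)\in\mathcal O$. Thus $n$ independent functions of $\theta$ in $\mathcal O$ give rank $2n$.

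**Load cell.** The part of $h$ quadratic in $\omega$ is $\nabla^2X(\omega,\omega)$. Therefore

$$
f_1^2h=2\nabla^2X(V,V)=X_2. \tag{9}
$$

So $\mathcal O$ contains every $X_j$ with $j\ge2$, and Lemma 4 applies.

**Encoder with positive friction.** At a tilted equilibrium with $\gamma$ not exceptional, the differentials of $(f_0+uf_1)^k\theta_1$ are the rows of the observability matrix of (7). They have rank $2n$ by Lemma 9.

**Encoder under (4).** This is a recursion along the chain of the kind used in linear observability analyses such as [10]. Let $B=\operatorname{diag}(b_i)$. At $\theta=(\pi/2)\mathbf 1$, the field $V$ vanishes and has Jacobian $-C^{-1}B$. Hence

$$
d(V^j\theta_1)=e_1^T(-C^{-1}B)^j.
$$

These covectors span unless $Cv=\mu Bv$ for some $v\ne0$ with $v_1=0$. In that case $\mu>0$, because $C$ and $B$ are positive definite.

Let $k\ge2$ be the first index with $v_k\ne0$. The first row gives $\sum_{j\ge k}b_jv_j=0$, so $k<n$. Row $k$ then gives

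$$
A_k-l_kb_k=\mu b_k>0,
$$

which contradicts (4). ∎
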